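\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\fg{\mathfrak{g}}

\begin{document}
\title{The universal intermediate Jacobian of a Fano threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each of the $105$ families of smooth Fano threefolds, we prove that the total space of the intermediate Jacobian fibration over the moduli space is rationally connected. For all but at most eight families it is unirational.
\end{abstract}
\maketitle

A family of abelian varieties over a unirational moduli space need not have a uniruled total space. The universal Jacobian over $\cM_g$ is unirational for $g\leq 9$, see \cite{Ve1}, but in degree $g$ it has non-negative Kodaira dimension for $g\geq 10$, see \cite{FV1}. The universal abelian variety over $\cA_g$ is unirational for $g\leq 5$, see \cite{Ve2}, \cite{FV2}, and is not uniruled for $g\geq 6$, see \cite{Ma}, \cite{PSS}.

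This paper treats the same problem for the intermediate Jacobians of complex Fano threefolds, whose dimension can be as large as $52$. For cubic threefolds, unirationality of the total space follows from the theory of Pfaffian representations, see \cite{Be2}, and some other families reduce to Jacobians of curves of low genus. We know of no earlier result for the threefolds of low degree, such as quartics or sextic double solids. By \cite{IMn} and \cite{Mk}, the total space becomes holomorphically symplectic if one restricts to the threefolds containing a fixed anticanonical $K3$ surface.

We fix one of the $105$ families and denote by $\cJ$ the stack of pairs $(X,\xi)$, where $X$ belongs to the family and $\xi\in J(X)$. A variety $T$ \emph{dominates} $\cJ$ if it carries a family of such pairs in which the general pair occurs. We call $\cJ$ unirational (respectively rationally connected) if it is dominated by a variety with this property.

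\begin{theorem}\label{rc}
For every family of smooth Fano threefolds, the universal intermediate Jacobian $\cJ$ is rationally connected.
\end{theorem}

We write $X_{2g-2}$ for the threefolds of Picard rank one, index one and genus $g$, and $V_d$ for those of Picard rank one, index two and degree $d$. The symbol $\rho$-$n$ denotes the $n$-th family of Picard rank $\rho$ in the tables of \cite{MM}, see also \cite{IP} Chapter 12.

\begin{theorem}\label{unir}
The universal intermediate Jacobian is unirational for every family other than
$$X_2,\quad X_4,\quad X_6,\quad X_8,\quad X_{10},\quad V_1,\quad \mbox{\rm 2-1},\quad \mbox{\rm 2-2}.$$
\end{theorem}

We do not know whether $\cJ$ is unirational in these eight cases. Theorem \ref{unir} is proved by marking enough curves on the threefold for their Abel--Jacobi images to fill $J(X)$. For conic bundles, this is the method of \cite{FV2}. In low degree, marking lines or conics imposes too many conditions, and we use instead a numerical criterion that requires no cycles.

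Let $B$ be a smooth quasi-projective variety. By a \emph{sweeping curve} $R$ we mean a very general member of a family of rational curves whose evaluation map $H\times\PP^1\rightarrow B$ is smooth. Such a curve avoids any given subset of codimension two. Let $A\rightarrow U$ be an abelian scheme over a dense open subset of $B$. We assume that it extends to a semi-abelian scheme $p:\cA\rightarrow B'$, where $\mathrm{codim}(B-B',B)\geq 2$. We denote by $\EE$ the Hodge bundle on $B'$, and by $\cK\subset T_B$ the saturated subsheaf that agrees at a general point with the kernel of the Kodaira--Spencer map of $A$.

\begin{theorem}\label{crit}
Suppose that $B$ is rational and that the generic fibre of $A$ is simple over $\CC(B)$. If there is a sweeping curve $R$ such that
$$\deg_R(T_B/\cF)>\deg_R \EE$$
for every saturated subsheaf $\cF\subset\cK$, then $A$ is rationally connected.
\end{theorem}

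The idea is that the maximal rationally connected fibration of $A$ is preserved by multiplication by $2$. If it is non-trivial, it can therefore contract only directions in which the abelian variety is constant. The canonical class of its base is then controlled by the formula $K_{\cA}=p^*(K_B+\det\EE)$, familiar from the study of Kuga varieties \cite{Ma}.

In our situation the threefolds parametrized by $R$ form a fourfold $Y$, and Zucker's Hodge theory gives $\deg_R\EE\leq h^{2,1}(X)+h^{3,1}(Y)$. The margin can be small: the required inequality reads $70>65$ for quartic threefolds and $168>164$ for sextic double solids.

Theorem \ref{crit} is proved in Section 1 and applied to the threefolds of low degree in Section 2. Section 3 contains the unirational parametrizations and the proofs of Theorems \ref{unir} and \ref{rc}.

\section{Rationally connected families of abelian varieties}

We first record a consequence of Zariski's lemma.

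\begin{lemma}\label{zar}
Let $\overline A\rightarrow\PP^1$ be a morphism with connected fibres from a smooth projective variety of dimension at least two, and let $F$ be the class of a fibre. Let $E$ be a divisor supported on fibres, whose support contains no whole fibre. If $eF+E$ is pseudo-effective, then $e\geq 0$.
\end{lemma}

\begin{proof}
After cutting with very general hyperplanes, we may assume that $\overline A$ is a surface. The components $C_j$ of $E$ have a negative definite intersection matrix. Given an ample divisor $H$, there are thus rational numbers $b_j\geq 0$ such that $P:=H+\sum b_jC_j$ is orthogonal to every $C_j$. Then $P$ is nef, and $0\leq P\cdot(eF+E)=e\,H\cdot F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Assume that $A$ is not rationally connected. Let $q:A\dashrightarrow Z$ be the maximal rationally connected fibration of a smooth projective model of $A$, with $Z$ smooth, projective and of positive dimension. By \cite{GHS} the variety $Z$ is not uniruled, so $K_Z$ is pseudo-effective by \cite{BDPP}. Let $\cG\subset T_A$ be the saturated sheaf of vectors tangent to the fibres of $q$.

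\vskip 3pt
\noindent\emph{The shape of $\cG$.} The map $[2]:A\rightarrow A$ is \'etale. It sends a very general fibre of $q$ to a rationally connected variety through a very general point, hence into a fibre of $q$. It follows that $d[2](\cG_x)=\cG_{2x}$ for a general $x\in A$. Consider the subspaces
$$\gamma_1(x):=\cG_x\cap \mathrm{Lie}(A_{p(x)})\subset \mathrm{Lie}(A_{p(x)}),\qquad \gamma_2(x):=dp(\cG_x)\subset T_{p(x)}B.$$
The differential of $[2]$ induces multiplication by $2$ on the Lie algebra and the identity on $T_{p(x)}B$. On a general fibre of $p$, the $\gamma_i$ are therefore rational maps to Grassmannians satisfying $\gamma_i\circ[2]=\gamma_i$. Such a map is invariant under translation by all points of $2$-power order. These points are Zariski dense, so the map is constant. Thus $\gamma_1$ defines a subspace $\mathfrak b$ of the Lie algebra of the generic fibre $A_\eta$, and $\gamma_2$ defines a saturated subsheaf $\cF\subset T_B$.

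The general leaves of the linear foliation defined by $\mathfrak b$ are components of fibres of $q_{|A_\eta}$, so they are algebraic. Hence $\mathfrak b$ is the Lie algebra of an abelian subvariety, which like $\mathfrak b$ is defined over $\CC(B)$. If this subvariety is $A_\eta$, then $q$ factors through the rational variety $B$, which is impossible because $Z$ is not uniruled. By simplicity, $\mathfrak b=0$.

For a general $u\in U$, the sheaf $\cG$ now provides a rational splitting over $\cF_u\otimes\OO_{A_u}$ of the sequence
$$0\longrightarrow T_{A_u}\longrightarrow T_{A|A_u}\longrightarrow T_uB\otimes\OO_{A_u}\longrightarrow 0.$$
The splitting is compatible with the isomorphism $d[2]$, so its locus of poles $S$ satisfies $[2]^{-1}(S)=S$. Then $S$ is a proper closed subset stable under translation by all points of $2$-power order, and must be empty. The Kodaira--Spencer map therefore vanishes on $\cF_u$, that is, $\cF\subset\cK$.

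\vskip 3pt
\noindent\emph{The canonical class of $Z$.} After removing a subset of codimension two from $B'$, we may assume that $\cF$ is a subbundle. Set $\cN:=(T_{B'}/\cF)^{\vee}$, and let $\cC\subset\Omega_{\cA}$ be the saturation of $q^*\Omega_Z$. Both $\cC$ and $p^*\cN$ are saturated in $\Omega_\cA$, so the description of $\cG$ yields an exact sequence
$$0\longrightarrow p^*\cN\longrightarrow\cC\longrightarrow \Omega_{\cA/B'}=p^*\EE,$$
whose last map is generically surjective. On the domain of definition of $q$ in $\cA$, whose complement has codimension at least two, we obtain a non-zero map
\begin{equation}\label{det}
q^*\omega_Z\longrightarrow p^*(\det\cN\otimes\det\EE).
\end{equation}

Let $\cA_R\rightarrow\PP^1$ be the pull-back of $\cA$ to $R$. Since $R$ is sweeping, $q$ is defined on $\cA_R$ outside codimension two and (\ref{det}) remains non-zero there. Choose a smooth projective compactification $\overline A\rightarrow\PP^1$ of $\cA_R$, and let $M$ be the pull-back of $K_Z$ under the rational map $\overline A\dashrightarrow Z$. The class $K_Z$ is the limit of a sequence of effective $\mathbb Q$-divisors, and for very general $R$ none of them contains $q(\cA_R)$. Hence $M$ is pseudo-effective.

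Set $e:=\deg_R\EE-\deg_R(T_B/\cF)$. By (\ref{det}), the class $eF+E-M$ is effective for some divisor $E$ supported on $\overline A-\cA_R$. This set lies in finitely many fibres and contains none of them entirely. Lemma \ref{zar} gives $e\geq 0$, contrary to the hypothesis.
\end{proof}

For intermediate Jacobians, the degree of $\EE$ is bounded by Hodge numbers.

\begin{proposition}\label{hodge}
Let $Y\rightarrow\PP^1$ be a fibration on a smooth projective fourfold. Suppose that its general fibre $X$ satisfies $h^{3,0}(X)=0$ and that its singular fibres are nodal. Then the family of intermediate Jacobians extends to a semi-abelian scheme over $\PP^1$, and
$$\deg\EE\leq h^{2,1}(X)+h^{3,1}(Y).$$
\end{proposition}

\begin{proof}
Let $\mathbb V$ be the local system formed by the groups $H^3$ of the smooth fibres, and let $j$ be the inclusion of its base into $\PP^1$. By the Picard--Lefschetz formula, the local monodromies are unipotent. The family therefore has semi-abelian reduction, and $\EE^{\vee}$ is the canonical extension of the bundle with fibres $H^{1,2}$.

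By \cite{Zu} Sections 7, 9 and 15, the group $H^1(\PP^1,j_*\mathbb V)$ carries a Hodge structure of weight $4$ which is a subquotient of $H^4(Y)$, and its part of type $(1,3)$ is $H^1(\PP^1,\EE^{\vee})$. Consequently
$$\deg\EE-h^{2,1}(X)=-\chi(\EE^{\vee})\leq h^1(\EE^{\vee})\leq h^{1,3}(Y).\qedhere$$
\end{proof}

\section{Sweeping curves of Fano threefolds of low degree}

In this section we prove the following.

\begin{theorem}\label{low}
The stack $\cJ$ is rationally connected for the families $X_2$, $X_4$, $X_6$, $X_8$, $X_{10}$, $V_1$ and {\rm 2-2}.
\end{theorem}

\subsection{The parameter spaces}
Let $Q\subset\PP^5$ be a smooth quadric and $W\subset\PP^7$ a smooth linear section of $G(2,5)$. For $X_4$, $X_6$, $X_8$ and $X_{10}$, we take $B$ to be respectively
$$|\OO_{\PP^4}(4)|=\PP^{69},\quad |\OO_Q(3)|=\PP^{49},\quad G\bigl(3,H^0(\OO_{\PP^6}(2))\bigr),\quad |\OO_W(2)|=\PP^{30},$$
and $R$ to be a very general line. Thus $R$ is a Lefschetz pencil on a fourfold $M$, which is $\PP^4$, $Q$, an intersection of two quadrics in $\PP^6$, or $W$. Since $H^3(M,\mathbb Q)=0$, Lefschetz theory shows that the monodromy on $H^3(X,\mathbb Q)$ is irreducible.

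The other three families consist of double covers:
\begin{align*}
X_2&:\quad y^2=f_6(x_0,\ldots,x_3),\\
V_1&:\quad y^2=z^3+f_4(x_0,x_1,x_2)\,z+f_6(x_0,x_1,x_2),\\
\mbox{2-2}&:\quad y^2=as^2+2bst+ct^2,\qquad a,b,c\in H^0(\OO_{\PP^2}(4)).
\end{align*}
Let $E$ be the vector space of coefficients of the equation. For $X_2$ and 2-2, we let $\CC^*$ act with weight $2$ on $E$ and with weight $1$ on $y$. For $V_1$, we give $f_4,f_6,z,y$ the weights $4,6,2,3$. Letting $\CC^*$ act by scalars on $\CC^2$, we see that the family of threefolds descends to
$$B:=\bigl(E\times(\CC^2-\{0\})\bigr)/\CC^*.$$
This is the total space of a vector bundle $\cT$ on $\PP^1$, equal in the three cases to
$$\OO(2)^{\oplus 84},\qquad \OO(4)^{\oplus 15}\oplus\OO(6)^{\oplus 28},\qquad \OO(2)^{\oplus 45}.$$
We take $R$ to be a very general section of $\cT$.

The branch divisors move in very ample linear systems on $\PP^3$, $\PP(1,1,1,2)$ and $\PP^1\times\PP^2$; in the second case the term in $z^2$ has been removed by a change of variable. Hence the discriminant in $E$ is irreducible, its general point is a one-nodal threefold, and the vanishing cycles are conjugate up to sign. All weights on $E$ are even, so a path from $1$ to $-1$ in $\CC^*$ gives a loop in $E$. Its monodromy is the covering involution, which acts by $-1$ on $H^3(X,\mathbb Q)$. There are thus no invariant classes, the vanishing cycles span, and the monodromy is again irreducible.

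In all seven cases $B$ is rational and $R$ is sweeping. The family of intermediate Jacobians has simple generic fibre and semi-abelian reduction in codimension one.

\subsection{The Hodge numbers}
Let $Y\rightarrow\PP^1$ be the fourfold formed by the threefolds in $R$. For $V_1$ we blow up the point $x_0=x_1=x_2=0$ in each fibre, which does not change $H^3$. Then $Y$ is smooth and its singular fibres are nodal. The first row of the following table is standard, see \cite{IP}. The other two are justified in Propositions \ref{h31} and \ref{tangent}.

\vskip 4pt
\begin{center}
\begin{tabular}{c|ccccccc}
 & $X_2$ & $X_4$ & $X_6$ & $X_8$ & $X_{10}$ & $V_1$ & 2-2\\ \hline
$h^{2,1}(X)$ & 52 & 30 & 20 & 14 & 10 & 21 & 20\\
$h$ & 112 & 35 & 20 & 7 & 8 & 116 & 40\\
$d$ & 168 & 70 & 50 & 28 & 20 & 228 & 90
\end{tabular}
\end{center}
\vskip 4pt

\begin{proposition}\label{h31}
In each case $h^{3,1}(Y)\leq h$.
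\end{proposition}

\begin{proof}
For $X_4,\ldots,X_{10}$, the fourfold $Y$ is the blow-up of $M$ along the base surface $\Sigma$ of the pencil. As $h^{3,1}(M)=0$, we have $h^{3,1}(Y)=p_g(\Sigma)$. By adjunction $\omega_\Sigma$ equals $\OO(3)$, $\OO(2)$, $\OO(1)$ and $\OO(1)$ respectively, so $p_g(\Sigma)=35,20,7,8$.

In the other cases $Y$ is a double cover of a fourfold $P$ with $h^{1,3}(P)=0$, branched along a smooth divisor $D\in|2\Lambda|$. By \cite{EV} Lemma 3.16, we have $H^3(\Omega_Y^1)=H^3\bigl(\Omega^1_P(\log D)(-\Lambda)\bigr)$. The residue sequence and Serre duality give
\begin{equation}\label{cover}
h^{1,3}(Y)\leq h^1\bigl(P,T_P(K_P+\Lambda)\bigr)+h^0(D,K_D+\Lambda).
\end{equation}

For $X_2$ we have $P=\PP^3\times\PP^1$ and $\Lambda=(3,1)$. For 2-2 we have $P=\PP^1\times\PP^2\times\PP^1$ and $\Lambda=(1,2,1)$. In both cases $K_P+\Lambda$ has degree $-1$ on every factor. By the K\"unneth formula, neither this bundle nor its tensor product with $T_P$ has any cohomology. The right side of (\ref{cover}) is then $h^0(\OO_P(5,1))=112$, respectively $h^0(\OO_P(1,3,1))=40$.

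For $V_1$, set $N:=\PP^2\times\PP^1$ and $L:=\OO_N(1,1)$. Here $\pi:P\rightarrow N$ is the total space of $L^2$, completed by a section at infinity $\sigma$. The branch divisor is the disjoint union of $\sigma$ and $D':=\{z^3+f_4z+f_6=0\}$, and
$$\Lambda=2\sigma+3\pi^*L,\qquad K_P+\Lambda=\pi^*\OO_N(-2,-1).$$
We have $R\pi_*T_{P/N}=L^2\oplus\OO_N\oplus L^{-2}$. After twisting by $\OO_N(-2,-1)$, this bundle and $T_N$ both have vanishing $H^1$, so the first term on the right of (\ref{cover}) is zero. On $\sigma$, the bundle $K_D+\Lambda$ is $K_N-L$ and has no sections. On $D'$ it is the pull-back of $K_N+7L$, and $\pi_*\OO_{D'}=\OO_N\oplus L^{-2}\oplus L^{-4}$. The second term is therefore
$$h^0(\OO_N(4,5))+h^0(\OO_N(2,3))+h^0(\OO_N(0,1))=90+24+2=116.\qedhere$$
\end{proof}

\subsection{The kernel of the Kodaira--Spencer map}
For $X_4$ and $X_6$, we also write $E$ for the space of equations, so that $B=\PP(E)$. Changes of coordinates and rescaling define an action on $E$ of a Lie algebra $\fg$, namely
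$$\mathfrak{gl}_4,\qquad \mathfrak{gl}_5,\qquad \mathfrak{so}_6\oplus\CC,\qquad \mathfrak{gl}_3,\qquad \mathfrak{gl}_3\oplus\mathfrak{sl}_2$$
for $X_2$, $X_4$, $X_6$, $V_1$ and 2-2 respectively. For $X_8$ we let $\fg:=\mathfrak{sl}_7$ act on $B$.

\begin{lemma}\label{torelli}
In these six cases, a first order deformation of the equations of a general $X$ induces the trivial deformation of $J(X)$ only if it comes from $\fg$.
\end{lemma}

\begin{proof}
For $X_4$, $X_6$ and $X_8$, this is the infinitesimal Torelli theorem for complete intersections \cite{Fl}.

For $X_2$ and $V_1$ we use the Jacobian ring $\mathsf R$ of the weighted hypersurface, see \cite{St}, \cite{Li}. The kernel of $E\rightarrow \mathsf R_6$ is the image of $\fg$. The differential of the period map on $\mathsf R_6$ is dual to the multiplication $\mathsf R_m\otimes \mathsf R_m\rightarrow \mathsf R_{2m}$, where $m=5$ for $X_2$ and $m=4$ for $V_1$. This map is surjective, because $y=0$ in $\mathsf R$ and each monomial of degree $2m$ in the other variables is a product of two monomials of degree $m$.

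For 2-2, the threefold is a conic bundle over $\PP^2$ whose discriminant is the smooth octic $\Delta=\{b^2=ac\}$, and $J(X)$ is the Prym variety of a pair $(\Delta,\eta)$, see \cite{Be1}. The Clifford index of $\Delta$ is $4$, so $\omega_\Delta\otimes\eta$ is very ample, and it is normally generated by \cite{GL} Theorem 1. Hence the codifferential $\mathrm{Sym}^2H^0(\omega_\Delta\otimes\eta)\rightarrow H^0(\omega_\Delta^2)$ of the Prym map is surjective. A deformation fixing $J(X)$ thus fixes $\Delta$ as an abstract curve. After subtracting an element of $\mathfrak{gl}_3$, we may assume that it fixes the equation of $\Delta$, that is, $2b\dot b-a\dot c-c\dot a=0$. Since $a,b,c$ is a regular sequence, the solutions are spanned by the three Koszul relations, and these come from $\mathfrak{sl}_2$.
\end{proof}

\begin{lemma}\label{free}
In the same six cases, the stabilizer in $\fg$ of the equations of every member of $R$ is zero.
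\end{lemma}

\begin{proof}
We first leave $X_8$ aside. The centre of $\fg$ is one-dimensional and acts invertibly on $E$. Let $r$ be the least rank on $E$ of a highest root vector of a simple factor of $\fg$. Every non-zero element of $\fg$ has rank at least $r$. Indeed, the elements of smaller rank form a closed invariant subset of $\PP(\fg)$ containing no point fixed by a Borel subgroup, and such a subset is empty. The vectors of $E$ with non-zero stabilizer therefore have codimension at least $r-\dim\fg+1$. For $X_2$, $X_4$, $X_6$, $V_1$ and 2-2, we have respectively
$$(r,\dim\fg)=(56,16),\quad (35,25),\quad (30,16),\quad (31,9),\quad (30,12).$$
For $X_6$, note that a root vector has rank $32$ on $\mathrm{Sym}^3\CC^6=E\oplus\CC^6$ and rank $2$ on $\CC^6$. In each case the codimension is at least two, so $R$ avoids this locus.

For $X_8$, the discriminant curves of the nets in $R$ form a general pencil of plane sections of a nodal septic surface. Each has at most one node, hence admits no vector field. If $\xi\in\mathfrak{gl}_7$ preserves one of the nets, it thus acts on the net by a scalar. After subtracting a scalar matrix, we may assume that $\xi$ annihilates every quadric of the net. The discriminant is reduced, so in suitable coordinates the net contains $\sum x_i^2$ and $\sum t_ix_i^2$, with the $t_i$ distinct. Then $\xi$ is both skew-symmetric and diagonal, so $\xi=0$.
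\end{proof}

\begin{proposition}\label{tangent}
For every saturated subsheaf $\cF\subset\cK$, one has $\deg_R(T_B/\cF)\geq d$.
\end{proposition}

\begin{proof}
For $X_4$, $X_6$ and $X_8$, Lemmas \ref{torelli} and \ref{free} show that $\cK_{|R}$ is the trivial bundle whose fibre is the semisimple part of $\fg$. Thus $\deg_R\cF\leq 0$, while $-K_B\cdot R=70,50,28$ respectively.

For the three double covers, the Euler sequence and the same lemmas give
$$T_{B|R}=\bigl(\cT\oplus\OO(1)^{\oplus 2}\bigr)/\OO,\qquad \cK_{|R}=\bigl((\fg\otimes\OO)\oplus\OO(1)^{\oplus 2}\bigr)/\OO.$$
Hence $\deg_R\cF\leq 2$ and $\deg_R(T_B/\cF)\geq\deg\cT=d$.

For $X_{10}$, the period map has rank $20$ at a general point, see \cite{DIM}. So $(T_B/\cF)_{|R}$ is a quotient of rank at least $20$ of $\OO(2)\oplus\OO(1)^{\oplus 29}$, and its degree is at least $20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
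In each column of the table $d>h^{2,1}(X)+h$. By Propositions \ref{hodge}, \ref{h31} and \ref{tangent}, the hypothesis of Theorem \ref{crit} is satisfied.
\end{proof}

\section{Marked curves and unirational parametrizations}

According to \cite{IP} and \cite{MM}, exactly $46$ families have $J(X)\neq 0$. They are
\begin{gather*}
X_2,X_4,\ldots,X_{18},\qquad V_1,\ldots,V_4,\qquad \mbox{2-1},\ldots,\mbox{2-19},\ \mbox{2-23},\ \mbox{2-25},\ \mbox{2-28},\\
\mbox{3-1},\ldots,\mbox{3-4},\ \mbox{3-6},\ \mbox{3-7},\ \mbox{3-9},\ \mbox{3-11},\ \mbox{3-14},\qquad \mbox{4-1},\ \mbox{4-2}.
\end{gather*}
For the others, $\cJ$ is the moduli stack itself. It is unirational, since the general member is the zero locus of a section of a fixed vector bundle, see \cite{DFT}.

We use the following standard facts. Let $F$ be an irreducible subvariety of an abelian variety $J$, and let $n_1,\ldots,n_k$ be non-zero integers. The map $F^k\rightarrow J$ given by $(x_i)\mapsto\sum n_ix_i$ is surjective in each of these situations:
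\begin{enumerate}
\item[(a)] $F$ is a curve whose differences generate $J$, and $k\geq\dim J$;
\item[(b)] $J$ is simple and $k\dim F\geq\dim J$, see \cite{De}.
\end{enumerate}
We take $k\geq 2$ and $\sum n_i=0$. Then $k$ marked curves $c_i\subset X$ belonging to one irreducible family define a point of $J(X)$, the Abel--Jacobi image of $\sum n_ic_i$. Likewise, $k$ marked points on a curve define a point of its Jacobian.

\subsection{Jacobians of curves}

\begin{proposition}\label{blow}
The stack $\cJ$ is unirational for the families {\rm 2-4, 2-7, 2-9, 2-12, 2-13, 2-15, 2-16, 2-17, 2-19, 2-23, 2-25, 2-28, 3-3, 3-6, 3-9, 3-14} and {\rm 4-2}. It is also unirational for $V_4$, even after marking a point of the threefold.
\end{proposition}

\begin{proof}
We postpone $V_4$ and 2-16. In the other families, the general $X$ is the blow-up of a rigid threefold along a curve $C$ of genus $g$, and $J(X)=J(C)$. The curve lies on a smooth del Pezzo surface $S$, as follows.
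\begin{itemize}
\item For 2-4, 2-9, 2-12, 2-15, 2-19, 2-25, 2-28, 3-6 and 3-14, the curve $C\subset\PP^3$ is cut out by cubics and $S$ is a cubic surface. In the last two cases one also blows up a general line, respectively a general point.
\item For 2-7, 2-13, 2-17 and 2-23, the curve lies on a quadric threefold and is cut out by quadrics, and $S$ is a quartic del Pezzo surface.
\item For 3-3, the curve is the intersection of two divisors of bidegree $(1,2)$ in $\PP^1\times\PP^2$, and $S$ is one of them.
\item For 3-9 and 4-2, the surface $S$ is the base of the cone in the description of \cite{MM}, that is, $\PP^2$ or $\PP^1\times\PP^1$.
\end{itemize}
The embedded surfaces $S$, together with a marking of $\mathrm{Pic}(S)$, have a rational parameter space. One chooses the points to be blown up in the plane, the projective coordinates and, in the second case, a quadric containing $S$. Since the family of threefolds is irreducible, a single class in $\mathrm{Pic}(S)$ accounts for its general member.

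We have $\dim|C|=g-1-K_S\cdot C\geq g+1$. So $g+1$ general points of a smooth member impose independent conditions on $|C|$, and the $(g+1)$-pointed members are birationally a projective bundle over $S^{g+1}$. By (a), we obtain a rational variety dominating $\cJ$.

A general $V_4$ is the image of $\PP^3$ under the birational map given by the cubics through a quintic curve $C$ of genus $2$, and the blow-up of $C$ is the threefold 2-19. This settles $V_4$, with or without a marked point. A general conic on $V_4$ is the image of a line meeting $C$. We draw this line through one of the three marked points and use the other two to fill $J(C)$. This settles 2-16, the blow-up of $V_4$ along a conic.
\end{proof}

\begin{proposition}\label{mukai}
The stack $\cJ$ is unirational for $X_{12}$, $X_{16}$ and $X_{18}$.
\end{proposition}

\begin{proof}
We use the double projection from a line, see \cite{IP} Section 4.3. A general $X_{16}$ arises from a general curve $C\subset\PP^3$ of degree $7$ and genus $3$. A general $X_{18}$ arises from a general curve $C\subset\PP^4$ of degree $7$ and genus $2$, together with a general member of the pencil of quadrics containing it. In both cases one blows up $C$, flops, and contracts a divisor to a line. This can be done in families, and it identifies $J(X)$ with $J(C)$.

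Seven general points of $C$ define a general line bundle of degree $7$, and $g$ more points fill $J(C)$. The spaces $\cM_{3,10}$ and $\cM_{2,9}$ are dominated by rational families of pointed curves of degree $4$ in $\PP^2$, respectively of bidegree $(2,3)$ in $\PP^1\times\PP^1$. The remaining choices, of sections of the line bundle and of the quadric, are linear.

Let $\Sigma^+$ and $\Sigma^-$ be the two spinor tenfolds, lying in dual spaces $\PP^{15}$. A general $X_{12}$ has the form $\Sigma^+\cap\Pi^{\perp}$, where $\Pi\cong\PP^6$, and $\Gamma:=\Sigma^-\cap\Pi$ is a general canonical curve of genus $7$, see \cite{Mu}. This curve is a moduli space of rank two bundles on $X$, whose second Chern classes induce an isomorphism $J(\Gamma)\cong J(X)$, see \cite{IM2}, \cite{Ku}. Since $\Gamma$ has no automorphisms, its identification with the moduli space is unique and holds in families. Seven general points of $\Gamma$ span $\Pi$. Hence $(\Sigma^-)^7$ dominates $\cJ$ by (a).
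\end{proof}

\subsection{Lines on del Pezzo threefolds}

\begin{proposition}\label{lines}
The stack $\cJ$ is unirational for $V_2$ and $V_3$, even after marking a point of the threefold. It is also unirational for {\rm 2-11} and $X_{14}$.
\end{proposition}

\begin{proof}
On a very general $V_2$ or $V_3$, the lines are parametrized by an irreducible surface whose Abel--Jacobi image is a surface, see \cite{CG}, \cite{We}, and $J(X)$ is simple. By (b), five lines fill $J(V_2)$ and three lines fill $J(V_3)$. Two general lines on $V_3$ are skew. So are the images in $\PP^3$ of two general lines on $V_2$, because the bitangents of a general quartic surface are neither concurrent nor coplanar.

Any $m+1$ pairwise skew lines impose independent conditions on forms of degree $m$. Indeed, the products of $m$ linear forms, each vanishing on one of $m$ of the lines, span all forms of degree $m$ on the remaining line.

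Write $V_2$ as $y^2=f(x)$. A line on it is a line $\ell\subset\PP^3$ together with a form $h\in H^0(\OO_\ell(2))$ such that $f_{|\ell}=h^2$. Five general lines and a general point of $V_2$ thus impose independent affine-linear conditions on $f$. The threefolds with these markings form birationally an affine bundle over a rational variety. The same argument applies to cubic threefolds with four marked lines and a marked point. Blowing up the fourth line settles 2-11.

By the construction of Tregub and Takeuchi, a general $X_{14}$ arises from a general cubic threefold $V$ containing a fixed rational normal quartic $\Gamma$. One blows up $\Gamma$, flops, and contracts a divisor to a point, so that $J(X_{14})=J(V)$, see \cite{IM1} Section 1. It suffices to show that three general lines $\ell_1,\ell_2,\ell_3\subset V$ impose independent conditions on the $22$-dimensional space of cubics through $\Gamma$. By symmetry, we must check that the cubics through $\Gamma\cup\ell_2\cup\ell_3$ cut the complete series on $\ell_1$.

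The quadrics through $\Gamma$ form a $6$-dimensional space and define a map which is injective outside the secant variety of $\Gamma$. The line $\ell_1$ misses $\Gamma$ and is not contained in the secant variety, so these quadrics cut the complete series on it. Let $H$ be the hyperplane spanned by $\ell_2$ and $\ell_3$. Multiplying by its equation, we obtain all cubic forms on $\ell_1$ vanishing at $x:=\ell_1\cap H$.

As $\ell_1$ varies, $x$ is a general point of the smooth surface $V\cap H$. The cubics containing $\Gamma$ and $V\cap H$ form a space of dimension $7$, whereas those containing $\Gamma\cup\ell_2\cup\ell_3$ form a space of dimension at least $14$. One of the latter therefore does not vanish at $x$.
\end{proof}

\begin{proposition}\label{elliptic}
The stack $\cJ$ is unirational for {\rm 2-3, 2-5, 2-10, 2-14, 3-7, 3-11} and {\rm 4-1}, and rationally connected for {\rm 2-1}.
\end{proposition}

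\begin{proof}
Here $X$ is the blow-up of a threefold $V$ with $-K_V=2H$ along an elliptic curve $C$, the intersection of two members of $|H|$. Thus $J(X)=J(V)\times J(C)$. Given $\xi\in J(V)$ and $x\in V$, choose two members of $|H|$ through $x$. The divisor $(H^3)\,x-H_{|C}$ defines a point of $J(C)$, which is general when $x$ is general on $C$. It is therefore enough to parametrize the triples $(V,\xi,x)$.

For 2-3, 2-5 and 2-10 we have $V=V_2,V_3,V_4$, and this was done in Propositions \ref{lines} and \ref{blow}. For 2-14, 3-7, 3-11 and 4-1, the threefold $V$ is rigid and rational, and $J(V)=0$. For 2-1 we have $V=V_1$. The pairs $(V,\xi)$ have a rationally connected parameter space by Theorem \ref{low}. Since $V$ is rationally connected, so do the triples, by \cite{GHS}.
\end{proof}

\subsection{Conic bundles}

\begin{proposition}\label{conic}
The stack $\cJ$ is unirational for {\rm 2-6, 2-8, 2-18, 3-1, 3-2} and {\rm 3-4}.
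\end{proposition}

\begin{proof}
The threefold 3-4 is the blow-up of 2-18 along a general fibre of its projection to $\PP^2$, so we may omit it. In the other families, the general $X$ is a conic bundle over $S=\PP^2$ or $S=\PP^1\times\PP^1$ with smooth discriminant curve $\Delta$. The lines in the fibres form a connected \'etale double cover $\widetilde\Delta\rightarrow\Delta$, whose Prym variety is $J(X)$, see \cite{Be1}, \cite{Bt}. Following \cite{FV2}, we mark $k:=\dim J(X)$ such lines, which is enough by (a).

The families 2-8, 2-18 and 3-1 have equations $y^2=as^2+2bst+ct^2$, where $a,b,c$ are sections of $L_1^2$, $L_1\otimes L_2$ and $L_2^2$. The triple $(L_1,L_2,k)$ equals respectively
$$\bigl(\OO(1),\OO(2),9\bigr),\qquad \bigl(\OO(1),\OO(1),2\bigr),\qquad \bigl(\OO(1,1),\OO(1,1),8\bigr).$$
A line over $o\in S$ has an equation $y=\alpha s+\beta t$, where
$$a(o)=\alpha^2,\qquad b(o)=\alpha\beta,\qquad c(o)=\beta^2.$$
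No non-zero section of the three bundles vanishes on $\Delta$. So $k$ general points $o_i\in\Delta$ impose independent conditions on $b$ and on $c$, and for 3-1 also on $a$. For 3-1, we may thus choose the triples $(o_i,\alpha_i,\beta_i)$ freely. For the other two families we first fix the smooth conic $a$, using $GL_3$, and choose the pairs $(o_i,\alpha_i)$ on the rational surface $\alpha^2=a$ and the $\beta_i$ freely. In all three cases, the remaining coefficients vary in an affine bundle over a rational variety.

The families 2-6 and 3-2 have equations $\sum_{i,j=0}^2a_{ij}y_iy_j=0$. For 2-6 the $a_{ij}$ are plane conics and $k=9$. For 3-2 we have $k=3$; the form $a_{00}$ has bidegree $(2,3)$, the forms $a_{01},a_{02}$ have bidegree $(1,2)$, and the others have bidegree $(0,1)$. Let $I$ be the incidence variety of equations with $k$ marked lines in fibres. Let $I^{\circ}\subset I$ be the open subset where the lines impose $3k$ independent conditions. It is a vector bundle over a rational variety, and we only need to show that it dominates the space of equations.

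Choose $k$ general points of $S$ and divide them into three sets $Z_0,Z_1,Z_2$ of equal size. Over each point of $Z_l$, mark the line $y_l=0$. The conditions are then that $a_{ij}$ vanish on $Z_l$ whenever $l\notin\{i,j\}$. They are independent, since each diagonal coefficient is evaluated at $2k/3$ points, each other coefficient at $k/3$ points, and each varies in a space of dimension at least $2k/3$.

Take a general solution with $a_{00}=a_{11}=a_{22}=0$. Its discriminant $a_{01}a_{02}a_{12}=0$ is smooth at the $k$ points, and the conics over them have rank two. The projection from $I$ to the space of equations is therefore smooth at this point of $I^{\circ}$, which proves dominance.
\end{proof}

\begin{proof}[Proof of Theorems \ref{unir} and \ref{rc}]
Propositions \ref{blow}, \ref{mukai}, \ref{lines}, \ref{elliptic} and \ref{conic} establish unirationality for $18+3+4+7+6=38$ of the $46$ families with $J(X)\neq 0$. The eight left over are those listed in Theorem \ref{unir}. For seven of them $\cJ$ is rationally connected by Theorem \ref{low}, and for 2-1 by Proposition \ref{elliptic}.
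\end{proof}

\end{document}
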